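\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Exact results for the radio-frequency spectroscopy of a strongly
interacting spin-orbit coupled Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for the radio-frequency spectrum of a Fermi gas with
Raman-induced spin-orbit coupling near a Feshbach resonance. When the momentum
along the Raman beams is resolved, the high-frequency pair response is Tan's
contact times a rational function fixed by the single-atom bands. This holds at
any density, temperature and scattering length. Two-body corrections vanish to
all orders in $1/\omega$, leaving a relative error of order $\omega^{-2.27}$,
compared with $\omega^{-1}$ for the usual contact tail. Two sum rules show that
the Raman term shifts the first moment of the spectrum to the blue and fixes
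the finite part of the second moment. For a dilute gas we obtain the whole pair
response, including at resonance. For a molecule at rest we find the
dissociation threshold explicitly. It shifts to the red at every Raman coupling
if $k_Ra_s\le1$, but to the blue at every coupling if
$k_Ra_s\ge(5+4\sqrt2)^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold Fermi gases near a Feshbach resonance allow pairing to be followed
from loosely bound Cooper pairs to tightly bound molecules \cite{Reviews}. Much
of what is known about these pairs comes from radio-frequency (rf)
spectroscopy, in its integrated and momentum-resolved forms
\cite{Chin2004,Stewart2008}. Raman lasers add a coupling between spin and
motion \cite{SOC}, and Fu \textit{et al.} \cite{Fu2013} measured the rf
spectrum of a gas that has both this coupling and strong interactions. They
found that the Raman beams move the atomic response to the blue and the pair
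response to the red. Their \textit{T}-matrix theory, solved in the pseudogap
approximation, reproduced these shifts qualitatively and predicted an
asymmetric momentum-resolved spectrum. Which of these features are exact
properties of the interacting gas?

Earlier theory gives partial answers. The spectrum has been computed
numerically for one molecule \cite{Hu2012} and for an ideal mixture of atoms
and molecules \cite{Peng2012}, and Raman coupling is known to weaken the
two-body bound state \cite{Hu2012,Peng2012,Williams2013}. For the many-body
problem without spin-orbit coupling, Tan's contact $C$ \cite{Tan2008} fixes the
clock shift \cite{Clock} and the tail $C/(4\pi^2\omega^{3/2})$ of the
integrated spectrum \cite{Schneider2009,Braaten2010}. This tail has a
state-dependent correction of relative order $1/\omega$, as the line shape of a
single molecule already shows \cite{Chin2005}. Contact relations have been
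extended to spin-orbit coupled gases \cite{Peng2018,Zhang2018}, including their
rf tails \cite{Zhang2019,Qin2020}. With or without spin-orbit coupling, going
beyond the leading order has required additional contacts
\cite{Werner2012,Emmons2016,Qin2020}.

In this paper, we show that the momentum-resolved spectrum considered in
Ref.~\cite{Fu2013} needs no additional two-body contact at any order. Our main
result, Eq.~(\ref{eq:main}), gives its high-frequency part in terms of $C$
alone, with a relative error $O(\omega^{-2.27})$ that comes from three-body
correlations. This accuracy is enough to isolate the explicit effect of the
Raman coupling. To our knowledge the result is new even without spin-orbit
coupling. We also derive two sum rules, carry out the second-order virial
calculation proposed in Ref.~\cite{Fu2013}, and determine the direction in
which the molecular threshold moves. The red shift turns out to reverse for
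weakly bound molecules.

Section~II defines the model. Section~III(A) develops the many-body theory.
Sections~III(B) and III(C) treat the integrated spectrum and the
momentum-resolved spectrum of a dilute gas, and Sec.~III(D) compares the
results with Ref.~\cite{Fu2013}. Section~IV concludes. Appendixes~A and B
contain the derivations for the sum rules and for the molecule.

\section{Model Hamiltonian}

We set $\hbar=m=k_B=1$ and consider a uniform gas of $N$ atoms in a volume $V$.
The Raman beams transfer momentum $2k_R$ along $x$, with strength
$\Omega_R=2h\ge0$ and detuning $\delta$. After the usual gauge transformation,
\begin{gather}
{\cal H}=\sum_{{\bf k}\sigma\sigma'}c_{{\bf k}\sigma}^\dagger
[H_{\bf k}]_{\sigma\sigma'}c_{{\bf k}\sigma'}
+U_0\int d{\bf r}\,\Psi_\uparrow^\dagger\Psi_\downarrow^\dagger
\Psi_\downarrow\Psi_\uparrow ,\\
H_{\bf k}=\frac{k^2+k_R^2}{2}+b\,\sigma_z+h\,\sigma_x,\qquad
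b=k_Rk_x+\frac{\delta}{2}.
\end{gather}
The interaction has zero range and scattering length $a_s$, so that
$1/U_0=1/(4\pi a_s)-\int_{\bf p}p^{-2}$, where
$\int_{\bf p}=\int d^3p/(2\pi)^3$. We write ${\cal H}_R$ for the term of
${\cal H}$ proportional to $h$, and $E_R=k_R^2/2$.

The two helicity bands $s=\pm$ have energies $k_\perp^2/2+\xi_s(k_x)$ and spin
projectors $P_s(k_x)$, where
\begin{equation}
\xi_s=\frac{k_x^2+k_R^2}{2}+s\sqrt{b^2+h^2},\qquad
P_s=\frac{1+s\,{\bf n}\cdot\boldsymbol\sigma}{2},\qquad
{\bf n}=\frac{(h,0,b)}{\sqrt{b^2+h^2}} .
\end{equation}
The pair field $\phi=U_0\Psi_\downarrow\Psi_\uparrow$ is finite in the
zero-range limit. The contact is the expectation value of
$\hat C=\int d{\bf r}\,\phi^\dagger\phi$ \cite{Braaten2008}. In terms of the
free energy, $C=-4\pi\,\partial{\cal F}/\partial a_s^{-1}$.

\section{Radio-frequency spectroscopy}

A weak rf field transfers spin-up atoms to an empty state $|3\rangle$. As in
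Ref.~\cite{Fu2013}, this state does not interact with the others. We measure
$\omega$ from the bare transition. An atom taken from quasimomentum ${\bf k}$
then has laboratory momentum ${\bf k}+k_R{\bf e}_x$ and energy
$e_{\bf k}=[H_{\bf k}]_{\uparrow\uparrow}\equiv k_\perp^2/2+e(k_x)$. The
spectrum resolved along the Raman beams is
\begin{equation}
\Gamma(k_x,\omega)=V\int\frac{d^2k_\perp}{(2\pi)^3}\sum_{i,f}p_i
|\langle f|c_{{\bf k}\uparrow}|i\rangle|^2\,
\delta(\omega-e_{\bf k}-E_f+E_i).
\label{eq:Gamma}
\end{equation}
Here $|i\rangle$ and $|f\rangle$ are exact eigenstates of ${\cal H}$ and the
$p_i$ are equilibrium weights. The integrated spectrum
$\Gamma(\omega)=\int dk_x\,\Gamma(k_x,\omega)$ has total weight $N_\uparrow$.

\subsection{Many-body theory}

We first separate the single-atom factors from the correlations. Define
\begin{equation}
B_{{\bf k}\sigma}=V^{-1/2}\int d{\bf r}\,e^{-i{\bf k}\cdot{\bf r}}\,
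\Psi_\sigma^\dagger({\bf r})\phi({\bf r}).
\end{equation}
The interaction contributes $B_{{\bf k}\downarrow}$ to
$[c_{{\bf k}\uparrow},{\cal H}]$ and $-B_{{\bf k}\uparrow}$ to
$[c_{{\bf k}\downarrow},{\cal H}]$. Take these commutators between
$\langle f|$ and $|i\rangle$, and use $E_i-E_f=e_{\bf k}-\omega$. The matrix
elements then satisfy
\begin{equation}
M\begin{pmatrix}c_\uparrow\\ c_\downarrow\end{pmatrix}_{fi}
=\begin{pmatrix}-B_\downarrow\\ B_\uparrow\end{pmatrix}_{fi},\qquad
M=\omega-e_{\bf k}+H_{\bf k}
=\begin{pmatrix}\omega&h\\ h&\omega-2b\end{pmatrix}.
\label{eq:eom}
\end{equation}
The determinant $D=\omega(\omega-2b)-h^2$ vanishes on the two free-atom lines
$\omega=b\pm\sqrt{b^2+h^2}$. Away from them,
$c_\uparrow=-[hB_\uparrow+(\omega-2b)B_\downarrow]/D$. Because $M$ does not
depend on ${\bf k}_\perp$, these factors can be taken out of the integral in
Eq.~(\ref{eq:Gamma}):
\begin{equation}
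\Gamma(k_x,\omega)=\frac{v^{T}\Lambda(k_x,\omega)\,v}{D^2},\qquad
v=\begin{pmatrix}h\\ \omega-2b\end{pmatrix}.
\label{eq:factor}
\end{equation}
The $2\times2$ matrix $\Lambda$ is the expectation value of
\begin{equation}
\hat\Lambda_{\sigma\sigma'}=V\int\frac{d^2k_\perp}{(2\pi)^3}
\int\frac{dt}{2\pi}\,e^{i(\omega-e_{\bf k})t}\,
B^\dagger_{{\bf k}\sigma}(t)B_{{\bf k}\sigma'}(0).
\label{eq:Lambda}
\end{equation}

Next we evaluate $\hat\Lambda$ on all states with at most two atoms. It
vanishes on the vacuum and on one-atom states, since $\phi$ annihilates them.
Let $|i\rangle$ be any two-atom eigenstate, bound or unbound, with total
quasimomentum ${\bf Q}$. Write
$\langle0|\phi({\bf r})|i\rangle=A_ie^{i{\bf Q}\cdot{\bf r}}/\sqrt V$. Then
\begin{equation}
B_{{\bf k}\sigma}|i\rangle
=V^{-1/2}A_i\,c^\dagger_{{\bf Q}-{\bf k},\sigma}|0\rangle .
\label{eq:Bi}
\end{equation}
The transverse kinetic energy of the two outgoing atoms is
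$Q_\perp^2/4+p_\perp^2$, with ${\bf p}={\bf k}-{\bf Q}/2$, and
$\int d^2p_\perp\,\delta(x-p_\perp^2)=\pi\theta(x)$. For two eigenstates with
the same ${\bf Q}$ we therefore find
\begin{gather}
\langle i'|\hat\Lambda|i\rangle=\frac{A_{i'}^*A_i}{8\pi^2}
\sum_{s=\pm}P_s(Q_x-k_x)\,\theta(\omega-\omega_s),
\label{eq:two}\\
\omega_s=e(k_x)+\xi_s(Q_x-k_x)-\varepsilon,\qquad
\varepsilon=E_{i'}-Q_\perp^2/4 .
\label{eq:edges}
\end{gather}
Now $\langle i'|\hat C|i\rangle=A_{i'}^*A_i$ and $P_++P_-=1$, and both
$\hat\Lambda$ and $\hat C$ conserve ${\bf Q}$. Hence each matrix element of
\begin{equation}
\hat R_{\sigma\sigma'}=\hat\Lambda_{\sigma\sigma'}
-\frac{\hat C}{8\pi^2}\,\delta_{\sigma\sigma'}
\end{equation}
between eigenstates with at most two atoms is \emph{exactly zero} above a
finite frequency. The energy and momentum of a pair determine where the steps
in Eq.~(\ref{eq:two}) occur, but have no effect above them.

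To pass to the many-body state we use the operator product expansion (OPE)
\cite{Braaten2008,Braaten2010,Son2010,Nishida2012}. It applies to
Eq.~(\ref{eq:Lambda}) at large $\omega$ and fixed $k_x$, because at every
${\bf k}_\perp$ either the momentum or the frequency $\omega-e_{\bf k}$ is
large. We need two standard facts.

(i) The product has an asymptotic expansion
$\sum_OW_O\int d{\bf r}\,O({\bf r})$ in local operators, with coefficients
that do not depend on the state. An $n$-body operator vanishes on states with
fewer than $n$ atoms. The coefficients of the operators with $n\le2$ are
therefore fixed by matching matrix elements in states with at most two atoms.

(ii) Counting momentum as dimension $1$ and frequency as $2$, the operator
$\phi^\dagger\phi$ has scaling dimension $4$. The lowest number-conserving
operators with $n\ge3$ have dimension $8.54545$. They are followed by
$\phi^\dagger\Psi^\dagger\Psi\phi$ at $9.33244$, and four-body operators start
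at about $10.02$. These values follow from the trapped few-body spectra at
unitarity \cite{Werner2006,Nishida2007} and are collected in Sec.~III\,B of
Ref.~\cite{Nishida2012}.

By (i) and Eq.~(\ref{eq:two}), the expansion of $\hat R$ contains no operator
with $n\le2$, whatever its spin structure or number of derivatives. Since
$\hat R/V$ has dimension $4$, an operator of dimension $d$ enters with the
power $\omega^{(4-d)/2}$. The other parameters appear in its coefficient only
through the small ratios $k_x/\sqrt\omega$, $k_R/\sqrt\omega$,
$1/(a_s\sqrt\omega)$, $h/\omega$ and $\delta/\omega$. By (ii),
$\langle\hat R\rangle=O(\omega^{-\nu})$ with $\nu=(8.54545-4)/2\simeq2.2727$.
Equation~(\ref{eq:factor}) now gives our main result,
\begin{equation}
\boxed{\;\Gamma(k_x,\omega)=\frac{C}{8\pi^2}\,
\frac{(\omega-2b)^2+h^2}{[\omega(\omega-2b)-h^2]^2}\,
\bigl[1+O(\omega^{-\nu})\bigr]\;}
\label{eq:main}
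\end{equation}
as $\omega\to\infty$. It holds in the normal and superfluid phases, for any
density, temperature, $a_s$, $\Omega_R$ and $\delta$. The rational factor is
independent of density, so in the local density approximation the same formula
holds in a trap, with $C$ the total contact.

The rational factor equals
$\omega^{-2}[1+3h^2/\omega^2+8bh^2/\omega^3+\dots]$. Since $\nu>2$,
\begin{equation}
\Gamma(k_x,\omega)=\frac{C}{8\pi^2\omega^2}
\left[1+\frac{3\Omega_R^2}{4\omega^2}+O(\omega^{-\nu})\right].
\label{eq:expanded}
\end{equation}
There are no relative corrections of order $\omega^{-1/2}$, $\omega^{-1}$ or
$\omega^{-3/2}$, and the coefficient at order $\omega^{-2}$ does not depend on
the state. In a dense gas the higher terms of the rational factor are
asymptotically smaller than the three-body remainder. In a dilute gas they are
all meaningful, as we show in Sec.~III(C).

The exponent $\nu$ can be checked in another way. A pair misses a step in
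Eq.~(\ref{eq:two}) when its momentum is of order $\sqrt\omega$ or larger. The
center-of-mass momentum distribution of close pairs falls as $Q^{-7.545}$, with
the three-body contact as coefficient \cite{Werner2024}. The fraction of such
pairs is thus of order $\omega^{-2.27}$, as found above.

\subsection{Integrated spectroscopy of the gas and of bound molecules}

The first and second moments of $\Gamma(\omega)$ diverge because of the contact
tail. We regulate them with an exponential weight, as is done in Borel sum
rules \cite{Borel}. Appendix~A shows that, as $\tau\to0^+$,
\begin{align}
\int d\omega\,\omega\,e^{-\tau\omega}\,\Gamma(\omega)
&=\frac{C}{4\pi^{3/2}\sqrt\tau}-\frac{C}{4\pi a_s}
-\frac h2\frac{\partial{\cal F}}{\partial h}+o(1),
\label{eq:M1}\\
\int d\omega\,\omega^2e^{-\tau\omega}\,\Gamma(\omega)
&=\frac{C}{(4\pi\tau)^{3/2}}+\frac{C'}{\sqrt\tau}+h^2N_\downarrow+o(1),
\label{eq:M2}
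\end{align}
where $C'$ depends on the state but not on $\tau$. Let $\overline\omega$ and
$\overline{\omega^2}$ be the $\tau$-independent terms divided by $N_\uparrow$.
For an ideal gas these finite parts are the ordinary moments.

The free energy is concave in $h$, because ${\cal H}$ is linear in $h$. It is
even in $h$, by a spin rotation about $z$, and
$|\partial{\cal F}/\partial h|\le N$. Thus
${\cal P}=-N^{-1}\partial{\cal F}/\partial h$ lies in $[0,1]$ and does not
decrease with $h$. For $\delta=0$, reflection in $x$ combined with spin
exchange gives $N_\uparrow=N_\downarrow$, and so
\begin{equation}
\overline\omega=\frac{\Omega_R}{2}\,{\cal P}-\frac{C}{2\pi a_sN},\qquad
\overline{\omega^2}=\frac{\Omega_R^2}{4}.
\label{eq:moments}
\end{equation}
The Raman term in $\overline\omega$ is never negative and never decreases with
$\Omega_R$. It is the whole of $\overline\omega$ both in the ideal gas and at
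resonance, which extends the blue shift of free atoms to the resonant gas at
any temperature. The value of $\overline{\omega^2}$ is independent of
interaction, density and temperature.

We turn to the red shift, and consider a molecule with ${\bf Q}=0$ and
$\delta=0$. In the rest of this subsection we also set $k_R=1$. Energies are
then in units of $2E_R$, so $h=\Omega_R/(4E_R)$, and we write
$\eta=1/(k_Ra_s)$. The bound-state equation was solved numerically in
Refs.~\cite{Hu2012,Peng2012}. Appendix~B shows that its solution is
\begin{equation}
E=-\kappa^2-\frac{h^2}{w},\qquad
\eta=\kappa+h\arsinh\frac{h}{w^{3/2}+\kappa\sqrt{w^2+h^2}},
\label{eq:bound}
\end{equation}
where $\kappa>0$ and $w=1+\kappa^2>\max(1,h)$. In particular, for $h\le1$ the
molecule exists if and only if $\eta>h\arsinh h$. Its complete line shape is
given by Eqs.~(\ref{eq:factor}) and (\ref{eq:two}), with
$|A|^2=-4\pi\,\partial E/\partial\eta$.

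The integrated spectrum begins at $\omega_c=\min_{k_x}\omega_-$, which equals
$\eta^2$ at $h=0$. For weak coupling,
\begin{equation}
\omega_c-\eta^2=h^2\left[\Bigl(1-\frac{\eta}{\sqrt{1+\eta^2}}\Bigr)^2
-\frac12\right]+O(h^4).
\label{eq:weak}
\end{equation}
The following statements, proved in Appendix~B, hold for all $h>0$ at which the
molecule exists.
\begin{enumerate}
\item[(a)] The binding energy decreases strictly with $h$.
\item[(b)] If $k_Ra_s\le1$, the threshold is shifted to the red.
\item[(c)] If $k_Ra_s\ge(5+4\sqrt2)^{1/2}\simeq3.26$, the threshold is shifted
to the blue.
\end{enumerate}
The constant in (c) is optimal, because Eq.~(\ref{eq:weak}) gives a red shift
at small $h$ for every smaller $k_Ra_s$.

Reference~\cite{Fu2013} related the red shift to the reduced binding energy.
Statement (a) confirms the reduction, but (c) shows that it does not fix the
direction of the shift. The transferred atom is not dressed by the Raman beams,
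so the final state is lowered by the light shift of one atom. A small singlet
molecule is hardly lowered at all, which gives a red shift. A large molecule is
lowered by nearly the light shift of two atoms, which gives a blue shift.

\subsection{Momentum-resolved spectroscopy near Feshbach resonances}

At small fugacity $z=e^{\mu/T}$, Eq.~(\ref{eq:two}) determines the whole pair
response. This extends the virial theory of rf spectra \cite{Virial} to
spin-orbit coupling. Since $\hat\Lambda$ vanishes for fewer than two atoms, its
leading term is $z^2$ times its two-atom trace with weight $e^{-E_i/T}$.

Summing the two-body ladder series gives
$\sum_i|A_i|^2/(E-E_i)=t-U_0$ at fixed ${\bf Q}$. Here
$t^{-1}=U_0^{-1}-\Pi$, and $\Pi$ is the free two-atom resolvent in the spin
singlet, integrated over ${\bf p}$. Two atoms in bands $s$ and $s'$ with
$x$-momenta $Q_x/2\pm p$ have singlet weight
$g_{ss'}=[1-ss'\,{\bf n}(Q_x/2+p)\cdot{\bf n}(Q_x/2-p)]/4$. After the integral
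over ${\bf p}_\perp$ we obtain $t=4\pi/(a_s^{-1}-F)$, with
\begin{equation}
F(Q_x,\varepsilon)=\int\frac{dp}{2\pi}\sum_{ss'}g_{ss'}
\ln\frac{\xi_s(Q_x/2+p)+\xi_{s'}(Q_x/2-p)-\varepsilon}{p^2}.
\label{eq:F}
\end{equation}
The thermal integral over ${\bf Q}_\perp$ gives a factor $T/\pi$. Therefore
\begin{gather}
\Lambda(k_x,\omega)=\frac{1}{8\pi^2}\int dC\sum_sP_s(Q_x-k_x)\,
\theta(\omega-\omega_s)+O(z^3),
\label{eq:virial}\\
dC=\frac{z^2VT}{2\pi^2}\,e^{-\varepsilon/T}
\Bigl[-\frac1\pi\,{\rm Im}\,t(Q_x,\varepsilon+i0)\Bigr]dQ_x\,d\varepsilon .
\end{gather}
The measure $dC$ is positive, and its total is the contact at order $z^2$. With
Eq.~(\ref{eq:factor}), this gives the spectrum at every frequency off the two
atomic lines. It includes scattering states as well as moving molecules, so
unlike the ideal mixture of Ref.~\cite{Peng2012} it also gives the pair
response at resonance and for $a_s<0$.

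Two consequences follow. First, Eq.~(\ref{eq:main}) has no power-law remainder
at order $z^2$. The two-atom spectrum obeys
$\varepsilon\ge Q_x^2/4-O(|Q_x|+1)$, because this is true at $h=0$ and
$\|{\cal H}_R\|\le2h$. By Eq.~(\ref{eq:edges}), $\omega_s>\omega$ then requires
$\varepsilon\ge\omega-O(\sqrt\omega)$, and such states have exponentially small
weight. The rational function in Eq.~(\ref{eq:main}) is thus approached
exponentially fast, and from below. Its asymmetry in momentum is the same for
every $a_s$, even in a hot gas without bound pairs. An asymmetric wing is
therefore not by itself evidence of a pseudogap.

Second, at $\delta=0$ and $k_x=0$ the pair edge splits by exactly $\Omega_R$.
In this case $dC$ is even in $Q_x$, so $\Lambda$ commutes with $\sigma_x$.
Calling its eigenvalues $\Lambda_\pm$, we have
\begin{equation}
\Gamma(0,\omega)=\frac{\Lambda_+(\omega)}{2(\omega-h)^2}
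+\frac{\Lambda_-(\omega)}{2(\omega+h)^2}.
\end{equation}
Each $\Lambda_\pm$ rises monotonically from $0$ to $C/8\pi^2$. Using
$\sum_sP_s\omega_s=k_R^2+Q_x^2/2-\varepsilon+k_RQ_x\sigma_z+h\sigma_x$, we find
the mean positions of the two edges,
\begin{equation}
\frac{8\pi^2}{C}\int\omega\,d\Lambda_\pm=\omega_0\pm h,\qquad
\omega_0=k_R^2+\frac1C\int dC\,\Bigl(\frac{Q_x^2}{2}-\varepsilon\Bigr).
\end{equation}
The frequency $\omega_0$ is even in $h$, and it is smooth at $T>0$ because
${\cal H}_R$ is bounded. At this momentum the lower edge therefore moves to the
red by $\Omega_R/2+O(\Omega_R^2)$, for every scattering length.

\subsection{Comparison with earlier theory and experiment}

The pseudogap theory of Ref.~\cite{Fu2013} provides a check on
Eq.~(\ref{eq:main}). At the energy $e_{\bf k}-\mu-\omega$ probed by the rf
field, it has ${\cal G}_0^{-1}=-M$ and self-energy
$\Delta^2(k_\perp^2+Y)^{-1}$. Here $\Delta$ is the total gap, and
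$Y=-\omega+O(1)$ is a Hermitian matrix independent of ${\bf k}_\perp$. Hence
\begin{equation}
{\cal G}=-M^{-1}+\Delta^2M^{-1}
\bigl(k_\perp^2+Y+\Delta^2M^{-1}\bigr)^{-1}M^{-1}.
\end{equation}
At large $\omega$ both poles lie at $k_\perp^2>0$ and the Fermi factor tends to
one. The transverse integral then gives
$V\Delta^2[M^{-2}]_{\uparrow\uparrow}/8\pi^2$, which is Eq.~(\ref{eq:main})
with $C$ replaced by $V\Delta^2$. That approximation thus has the correct shape
in the wing, and approximates its amplitude.

The experiment used $\Omega_R=1.5E_R$, $k_F=1.6k_R$ and $1/(k_Fa_s)=0.89$,
$0.66$ and $0.32$. These correspond to $k_Ra_s\simeq0.70$, $0.95$ and $1.95$.
For a molecule at rest, Eqs.~(\ref{eq:bound}) and (\ref{eq:shift}) give
threshold shifts of about $-0.13E_R$, $-0.12E_R$ and $-0.05E_R$. All three have
the observed sign. The measured quantity is the peak position in a dense
thermal cloud, so we do not compare magnitudes. At the same Raman coupling,
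statement (c) predicts a blue shift for $3.27\le k_Ra_s\le7.2$, where the
molecule is still bound. A test would need a cold and dilute molecular sample.

\section{Conclusion}

We have shown that the high-frequency, momentum-resolved rf spectrum of a
spin-orbit coupled Fermi gas is fixed by the contact and the single-atom bands,
up to three-body terms of relative order $\omega^{-2.27}$. We have also derived
two sum rules and the complete pair response of the dilute gas, and shown that
the red shift of the molecular threshold reverses for large molecules.

Equation~(\ref{eq:main}) and the sum rules rest on the OPE, as do other
universal relations of this kind. The two-body and virial results do not use
it. All results refer to zero-range interactions and a noninteracting final
state, so in an experiment $\omega$ must stay well below the scales set by the
effective range and the final-state scattering lengths. The line shape near the
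pair edge of a degenerate gas, and the coefficient of the three-body term, are
not determined here.

\appendix

\section{Sum rules}

For two operators $X_{\bf k}$ and $Y_{\bf k}$ define
\begin{equation}
(X,Y)=\sum_{{\bf k},i}p_i\langle i|X_{\bf k}^\dagger
e^{-\tau(e_{\bf k}+{\cal H}-E_i)}Y_{\bf k}|i\rangle .
\end{equation}
The first row of Eq.~(\ref{eq:eom}) reads
$\omega c_\uparrow=-hc_\downarrow-B_\downarrow$. The left sides of
Eqs.~(\ref{eq:M1}) and (\ref{eq:M2}) are therefore
\begin{align}
I_1&=-h\,{\rm Re}(c_\uparrow,c_\downarrow)-{\rm Re}(c_\uparrow,B_\downarrow),\\
I_2&=h^2(c_\downarrow,c_\downarrow)+2h\,{\rm Re}(c_\downarrow,B_\downarrow)
+(B_\downarrow,B_\downarrow).
\end{align}
As $\tau\to0$, we have $(c_\downarrow,c_\downarrow)\to N_\downarrow$ and
$2h\,{\rm Re}(c_\uparrow,c_\downarrow)\to\langle{\cal H}_R\rangle
=h\,\partial{\cal F}/\partial h$.

For the other terms we use the OPE. Per unit volume, $(c_\sigma,B_\downarrow)$
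has dimension $5$ and $(B_\downarrow,B_\downarrow)$ has dimension $7$. Both are
below $8.54545$, so operators with $n\ge3$ come with positive powers of $\tau$
and drop out. Operators with $n\le1$ are absent because $B$ contains $\phi$. It
remains to match between two-atom eigenstates $\langle i'|$ and $|i\rangle$.

By Eq.~(\ref{eq:Bi}), the exponential acts on the remaining atom as the matrix
\begin{equation}
K({\bf p})=e^{-\tau(e_{\bf k}+H_{{\bf Q}-{\bf k}}-E_{i'})}
=e^{-\tau p^2}e^{-\tau(p_xK_1+K_0)},
\end{equation}
where $K_0$ and $K_1=k_R(1-\sigma_z)$ do not depend on ${\bf p}$. Expand the
last factor. Odd powers of $p_x$ integrate to zero, so
\begin{equation}
(B_\downarrow,B_\downarrow)_{i'i}=A_{i'}^*A_i\int_{\bf p}K_{\downarrow\downarrow}
=\frac{A_{i'}^*A_i}{(4\pi\tau)^{3/2}}\bigl[1+q\tau+O(\tau^2)\bigr].
\label{eq:BB}
\end{equation}
Here $q$ is a polynomial in $E_{i'}$ and ${\bf Q}$, and the corresponding local
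operators define $C'$. There is no term of order $\tau^{-1}$ or $\tau^0$.

Next let $u_{\sigma\sigma'}({\bf p})=\sqrt V\langle0|c_{{\bf Q}-{\bf k},\sigma'}
c_{{\bf k}\sigma}|i'\rangle$, so that
\begin{equation}
(c_\sigma,B_\downarrow)_{i'i}
=A_i\int_{\bf p}\sum_{\sigma'}u^*_{\sigma\sigma'}K_{\sigma'\downarrow}.
\end{equation}
At large $p$ the Schr\"odinger equation gives
$u_{\uparrow\downarrow}=-A_{i'}/p^2$, plus an odd term of order $p^{-3}$, plus
$O(p^{-4})$. The relation $A_{i'}=U_0\int_{\bf p}u_{\uparrow\downarrow}$ becomes
$\int_{\bf p}(u_{\uparrow\downarrow}+A_{i'}/p^2)=A_{i'}/(4\pi a_s)$. By
antisymmetry $u_{\downarrow\uparrow}({\bf p})=-u_{\uparrow\downarrow}(-{\bf p})$,
while $u_{\uparrow\uparrow}$ and $u_{\downarrow\downarrow}$ are odd in
${\bf p}$; the latter two are $O(p^{-4})$. The element $K_{\uparrow\downarrow}$
carries a factor $\tau h$. Using
$\int_{\bf p}e^{-\tau p^2}/p^2=1/(4\pi^{3/2}\sqrt\tau)$, we obtain
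\begin{equation}
(c_\uparrow,B_\downarrow)_{i'i}=A_{i'}^*A_i
\left[\frac{1}{4\pi a_s}-\frac{1}{4\pi^{3/2}\sqrt\tau}\right]+O(\sqrt\tau),
\qquad
(c_\downarrow,B_\downarrow)_{i'i}=O(\sqrt\tau).
\label{eq:cB}
\end{equation}
Since $A_{i'}^*A_i=\langle i'|\hat C|i\rangle$, Eqs.~(\ref{eq:BB}) and
(\ref{eq:cB}) give Eqs.~(\ref{eq:M1}) and (\ref{eq:M2}).

\section{Bound state and threshold shift}

We take $k_R=1$, $\delta=0$ and ${\bf Q}=0$. The two-atom continuum starts at
$E_{\rm th}=-h^2$ for $h\le1$ and at $E_{\rm th}=1-2h$ for $h\ge1$. A bound
state satisfies $\eta=F(0,E)$ with $E<E_{\rm th}$. By Eq.~(\ref{eq:F}), $F$
decreases strictly with $E$, so there is at most one solution.

\textit{Closed form.} Put $\gamma^2=1-E$. Every $E<E_{\rm th}$ can be written
uniquely through $\gamma^2=w+h^2/w$ with $w=1+\kappa^2>\max(1,h)$. This is the
first relation in Eq.~(\ref{eq:bound}). The product of the $(+,+)$ and $(-,-)$
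numerators in Eq.~(\ref{eq:F}) factorizes as
\begin{equation}
(p^2+\gamma^2)^2-4(p^2+h^2)=(p^2+\alpha_1^2)(p^2+\alpha_2^2),
\end{equation}
with $\alpha_1+\alpha_2=2\kappa$ and $\alpha_1\alpha_2=w-h^2/w$. The sum and
the product are positive, so ${\rm Re}\,\alpha_{1,2}>0$. Since
$g_{++}=g_{--}=p^2/[2(p^2+h^2)]$ and the four weights add to one,
\begin{equation}
F=\int\frac{dp}{2\pi}\left[\ln\frac{p^2+\gamma^2}{p^2}
+\frac{p^2}{2(p^2+h^2)}
\ln\frac{(p^2+\alpha_1^2)(p^2+\alpha_2^2)}{(p^2+\gamma^2)^2}\right].
\end{equation}
For ${\rm Re}\,\alpha>0$ we have
\begin{equation}
\int\frac{dp}{2\pi}\ln\frac{p^2+\alpha^2}{p^2}=\alpha,\qquad
\int\frac{dp}{2\pi}\frac{h^2\ln(p^2+\alpha^2)}{p^2+h^2}=h\ln(\alpha+h).
\end{equation}
Together with $(\alpha_1+h)(\alpha_2+h)=(w+h\kappa)^2/w$, these give
\begin{equation}
F=\kappa+h\ell,\qquad e^{\ell}=\frac{\sqrt w\,(\gamma+h)}{w+h\kappa}.
\end{equation}
The identities $w(\gamma^2-h^2)=w^2-h^2\kappa^2=w(w^2-\kappa^2\gamma^2)$ imply
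$e^{-\ell}=\sqrt w\,(\gamma-h)/(w-h\kappa)$, and hence
\begin{equation}
\sinh\ell=\frac{h}{\sqrt w\,(w+\kappa\gamma)},
\label{eq:sinh}
\end{equation}
where the case $w=h\kappa$ follows by continuity. This is the second relation
in Eq.~(\ref{eq:bound}). Note that $\kappa<\eta$ for $h>0$.

\textit{Proof of (a).} The function $F$ increases with $\kappa$ at fixed $h$,
and by Eq.~(\ref{eq:bound}) it increases with $h$ at fixed $\kappa$. At fixed
$\eta$, therefore, $\kappa$ decreases with $h$. The binding energy
$E_{\rm th}-E$ equals $\kappa^2(1-h^2/w)$ for $h\le1$ and $(w-h)^2/w$ for
$h\ge1$. Both expressions increase with $\kappa$ and decrease with $h$, which
proves (a).

\textit{The threshold.} For $h>0$ the weight $v^TP_-v$ vanishes at only one
frequency for each $k_x$. The spectrum thus starts at
$\omega_c=\min_{k_x}\omega_-={\cal E}-E$, where
${\cal E}=\min_p\,[\,p^2+p+1-\sqrt{p^2+h^2}\,]$. The inequality
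$\sqrt x\le(1+x)/2$ and the trial value $p=-1$ give
\begin{equation}
-\frac{h^2}{2}\le{\cal E}\le-\frac{h^2}{1+\sqrt{1+h^2}} .
\label{eq:Ebounds}
\end{equation}
Using $\eta-\kappa=h\ell$, the shift is
\begin{equation}
\omega_c-\eta^2={\cal E}+\frac{h^2}{w}-(\eta+\kappa)h\ell .
\label{eq:shift}
\end{equation}
At small $h$ we have ${\cal E}=-h^2/2+O(h^4)$, $\kappa=\eta+O(h^2)$ and
$\ell=h/[w(\sqrt w+\kappa)]+O(h^3)$. This gives Eq.~(\ref{eq:weak}), whose
bracket changes sign at $\eta_*=(5+4\sqrt2)^{-1/2}\simeq0.306$.

\textit{Proof of (b).} Let $\eta\ge1$. Since $w>\max(1,h)$,
Eq.~(\ref{eq:sinh}) gives $\sinh\ell\le1$. By concavity of $\arsinh$, it
follows that $\ell\ge\ln(1+\sqrt2)\sinh\ell$. We also have $\gamma\le\sqrt{2w}$
and $\sqrt w\le\sqrt2\,\eta$, so
\begin{equation}
\sinh\ell\ge\frac{h}{w(\sqrt w+\sqrt2\,\kappa)}
\ge\frac{h}{\sqrt2\,w(\eta+\kappa)} .
\end{equation}
Finally, $1+\sqrt{1+h^2}\le(1+\sqrt2)w$. Equations~(\ref{eq:Ebounds}) and
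(\ref{eq:shift}) then yield
\begin{equation}
\omega_c-\eta^2\le\frac{h^2}{w}
\left[1-\frac{1}{1+\sqrt2}-\frac{\ln(1+\sqrt2)}{\sqrt2}\right]
<-0.03\,\frac{h^2}{w}.
\end{equation}

\textit{Proof of (c).} Let $\eta\le\eta_*$. Since $\gamma\ge\sqrt w$, we have
$\ell<\sinh\ell\le h/[w(\sqrt w+\kappa)]$. Hence
\begin{equation}
\omega_c-\eta^2>h^2\left[f(\kappa)-\frac12\right],\qquad
f(\kappa)=\frac1w\left[1-\frac{\eta_*+\kappa}{\sqrt w+\kappa}\right].
\end{equation}
The fraction inside the last bracket is less than one. Its logarithmic
derivative, $1/(\eta_*+\kappa)-1/\sqrt w$, is positive for
$0\le\kappa\le\eta_*$ because $2\eta_*<1$. Thus $f$ decreases on this interval.
Since $f(\eta_*)=1/2$ and $\kappa<\eta_*$, we conclude that $\omega_c>\eta^2$.

\end{document}
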